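\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\title{Separating One Convex Set from a Third of the Others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $K(k)$ be the least number $n$ such that among any $n$ pairwise
  disjoint compact convex sets in the plane, one can be separated from
  $k$ others by a line. Tverberg introduced this number in 1979 and
  showed that it is finite. The known bounds were
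  $3k-1\le K(k)\le 7.2(k-1)$, the lower one due to Hope and Katchalski
  and the upper one due to Novick.

  We solve Tverberg's problem by proving that $K(k)=3k-1$ for every
  $k$. The proof rests on a covering theorem: all but at most three of
  the sets fit into three halfplanes, each of which misses some set of
  the family. For polygons of constant size we also obtain a
  deterministic linear-time algorithm that separates one of them from
  $(1/3-\eps)n$ others.
\end{abstract}

\section{Introduction}

Let $\F$ be a family of $n\ge2$ pairwise disjoint, nonempty, compact
convex sets in $\R^2$. A line \emph{separates} a set $A\in\F$ from a
subfamily $\B\subset\F$ if $A$ lies in one of the two open halfplanes
bounded by the line and all members of $\B$ lie in the other. How much
of $\F$ can a single line separate? For unit disks there is always a
line with $n/2-o(n)$ disks on either side, as Alon, Katchalski and
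Pulleyblank~\cite{AKP} showed. Hoffmann, Kusters and
Miltzow~\cite{HKM} compute such a line in deterministic linear time.
Nothing of this kind holds for general convex sets. An example of
Villanger, reported in~\cite{T}, gives arbitrarily many disjoint
segments of which no two can be separated from two others. So the most
one can ask for is to separate \emph{one} set from many.

Tverberg~\cite{T} proved that this is always possible. For every $k$
there is a least number $K(k)$ such that in every family of at least
$K(k)$ sets, some member can be separated from $k$ others. We determine
this number exactly, and we prove two related results.

\begin{theorem}\label{thm:main}
  In every family of $n\ge2$ pairwise disjoint compact convex sets in
  the plane, some member can be separated from at least
  $\lceil(n-1)/3\rceil$ others. This is best possible for every $n$.
  Hence $K(k)=3k-1$ for all $k\ge1$.
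\end{theorem}

\begin{theorem}\label{thm:cover}
  For every such family $\F$ there are three open halfplanes, each
  disjoint from some member of $\F$, such that all but at most three
  members of $\F$ are contained in at least one of these halfplanes.
\end{theorem}

\begin{theorem}\label{thm:alg}
  Fix $s\ge1$ and $0<\eps<1/3$. Given $n\ge2/\eps$ pairwise disjoint
  convex polygons with at most $s$ vertices each, one can compute
  deterministically in $O(n)$ time a line that separates one polygon
  from at least $(1/3-\eps)n$ others.
\end{theorem}

\noindent
Theorem~\ref{thm:cover} already gives $K(k)\le3k+1$. It also gives a
weighted version: if the sets have nonnegative weights that sum to $1$
and are at most $w$, where $w<1/3$, then some set can be separated from
a subfamily of weight at least $1/3-w$. For Theorem~\ref{thm:main} we
analyze the three exceptional sets more closely. The value $3k-1$ does
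not change if the sets may touch or be unbounded and separation is by
closed halfplanes; see the end of Section~\ref{sec:lower}.

\paragraph{Related work.}
Tverberg's bound on $K(k)$ used Ramsey's theorem, and he also showed
that $K(2)=5$. Hope and Katchalski~\cite{HK} proved
$3k-1\le K(k)\le12(k-1)$ for $k\ge2$. Novick~\cite{N} lowered the upper
bound to $7.2(k-1)$, which to our knowledge was the best bound so far.
What is new in Theorem~\ref{thm:main} is thus the upper bound. We
include a proof of the lower bound to keep the result self-contained.

Czyzowicz, Rivera-Campo, Urrutia and Zaks~\cite{CRUZ} studied special
families. They separate one of $n$ disks of arbitrary radii from about
$n/4$ others. They construct $3m$ segments of which none can be
separated from more than $m+1$ others, and they prove a bound of about
$n/3$ for segments that can be extended to disjoint rays.
Theorem~\ref{thm:main} improves their bound for disks. It also shows
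that their construction is optimal up to an additive $1$ among all
families of segments.

Tverberg's question is the single-cut relative of the glass cutting
problem, in which one cuts recursively and tries to keep many sets
intact. See Pach and Tardos~\cite{PT}, and de~Berg, Kar, Khan and
Kundu~\cite{BKKK} for recent progress on fat objects.

Our main tool comes from the coloring of geometric hypergraphs. It
concerns the $ABAB$-free hypergraphs of Ackerman, Keszegh and
P\'alv\"olgyi~\cite{AcKP}. Such hypergraphs have outerplanar supports,
a fact due to Raman and Singh~\cite{RS}. We state it as
Lemma~\ref{lem:support} and give a short proof. Our contribution is to
apply it to a hypergraph whose vertices are \emph{directions}, and to
combine it with the antipodal symmetry of the circle.

\paragraph{Organization.}
We prove Theorem~\ref{thm:cover} in Section~\ref{sec:cover}. The upper
bound on $K(k)$ follows in Section~\ref{sec:exact} and the matching
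construction in Section~\ref{sec:lower}. Section~\ref{sec:alg} proves
Theorem~\ref{thm:alg}.

\section{Covering by three halfplanes}\label{sec:cover}

A \emph{direction} is a point of the unit circle. For $A\in\F$ and a
direction $u$ put
\[
  \lo_A(u)=\min_{a\in A}\langle a,u\rangle,\qquad
  \hi_A(u)=\max_{a\in A}\langle a,u\rangle .
\]
Sweep a line in direction $u$ until it has passed one member of $\F$
completely, and record the members that it has not yet reached:
\[
  e(u)=\min_{A\in\F}\hi_A(u),\qquad
  X(u)=\{B\in\F:\lo_B(u)>e(u)\}.
\]
The open halfplane $\{x:\langle x,u\rangle>e(u)\}$ contains all members
of $X(u)$, and it misses a set $A$ that attains the minimum $e(u)$. A
line slightly beyond its boundary therefore separates $A$ from $X(u)$.
Our task is to find a direction $u$ for which $X(u)$ is large.

\paragraph{Overview of the proof.}
To each set $B$ we assign the directions $u$ with $B\in X(u)$. These
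directions need not form an arc. However, we can triangulate the circle
of directions so that the directions of every $B$ induce a connected
subgraph. Consider a triangle that contains the origin. A set that is
assigned none of its three corners has all its directions between two
of the corners, hence in an open half-circle. No two sets can be
confined to the same open half-circle, because a line that separates
them assigns them opposite directions. So there are at most three
such sets.

\medskip

Two subsets $U,U'$ of a circle \emph{alternate} if there are four
points $v_1,v_2,v_3,v_4$, in this cyclic order, with
$v_1,v_3\in U\setminus U'$ and $v_2,v_4\in U'\setminus U$. The next
lemma contains all the geometry that the upper bound needs.

\begin{lemma}\label{lem:geometry}
  Let $A,B\in\F$ be distinct.
  \begin{enumerate}
  \item[(i)] There is a direction $w$ with $A\in X(w)$ and
    $B\in X(-w)$.
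  \item[(ii)] The sets $\{u:A\in X(u)\}$ and $\{u:B\in X(u)\}$ do not
    alternate.
  \end{enumerate}
\end{lemma}
\begin{proof}
  As $A$ and $B$ are disjoint, compact and convex, there is a direction
  $w$ with $\hi_B(w)<\lo_A(w)$. Negating gives
  $\hi_A(-w)<\lo_B(-w)$. This proves~(i).

  For~(ii) we show that $W=\{v:\lo_A(v)>\lo_B(v)\}$ is an arc. It
  contains $w$ and does not contain $-w$. Let $v\in W$, and let
  $b\in B$ attain $\lo_B(v)$. Every $a\in A$ satisfies
  $\langle a-b,v\rangle>0$ and $\langle a-b,w\rangle>0$. Hence
  $\langle a-b,v'\rangle>0$ for every $v'$ on the shorter arc between
  $v$ and $w$, so this arc lies in $W$. Thus $W$ is connected.

  If $A\in X(v)$ and $B\notin X(v)$, then
  $\lo_A(v)>e(v)\ge\lo_B(v)$, and so $v\in W$. In the same way,
  $B\in X(v)$ and $A\notin X(v)$ imply $v\notin W$. An alternation
  would therefore give $v_1,v_3\in W$ and $v_2,v_4\notin W$, which is
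  impossible for an arc.
\end{proof}

\paragraph{How to triangulate the directions.}
Let $V$ be a finite set of at least three points on a circle. A
\emph{triangulation} of $V$ is a triangulation of the convex polygon
$\conv V$ by diagonals. We view it as a graph on $V$ whose edges are
the sides and the diagonals. The \emph{cyclic neighbors} of a point are
its two neighbors along the polygon. The empty graph counts as
connected.

\begin{lemma}[cf.~\cite{AcKP,RS}]\label{lem:support}
  Let $\mathcal U$ be a family of subsets of $V$, no two of which
  alternate. Then $V$ has a triangulation in which every
  $U\in\mathcal U$ induces a connected subgraph.
\end{lemma}
\begin{proof}
  We use induction on $|V|$. The case $|V|=3$ is trivial, so let
  $|V|\ge4$. The hypothesis is inherited by the traces of $\mathcal U$
  on any subset of $V$.

  Call $v\in V$ \emph{removable} if every $U\in\mathcal U$ with
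  $v\in U$ and $|U|\ge2$ contains a cyclic neighbor of $v$. If $v$ is
  removable, we triangulate $V\setminus\{v\}$ by induction and add the
  triangle formed by $v$ and its cyclic neighbors. Every $U$ is then
  connected. It remains to show that a removable point exists.

  Suppose not. For each $v\in V$ choose $U_v\in\mathcal U$ that
  contains $v$ and at least one other point, but no cyclic neighbor of
  $v$. Fix $v$ so that $|U_v|$ is minimum. Let $w$ be the first point
  of $U_v$ after $v$ in counterclockwise order, and let $V'$ consist of
  the points of $V$ on the closed counterclockwise arc from $v$ to $w$.
  Since $w$ is not a cyclic neighbor of $v$, we have $3\le|V'|<|V|$. By
  induction, $V'$ has a triangulation $T'$ in which all traces
  $U\cap V'$ are connected.

  The triangulation $T'$ has a vertex $x\notin\{v,w\}$ of degree two:
  root the dual tree at the triangle on the side $vw$ and take the tip
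  of a leaf triangle. The two neighbors of $x$ in $T'$ are its cyclic
  neighbors in $V$, and $U_x$ contains neither of them. As
  $U_x\cap V'$ is connected in $T'$, we get $U_x\cap V'=\{x\}$. Thus
  $v,w\in U_v\setminus U_x$, while $x\in U_x\setminus U_v$ by the
  choice of $w$.

  Every other point $y\in U_x$ lies outside $V'$, so $v,x,w,y$ occur in
  this cyclic order. Since $U_v$ and $U_x$ do not alternate, we have
  $y\in U_v$. Hence
  $U_x\setminus\{x\}\subset U_v\setminus\{v,w\}$ and $|U_x|<|U_v|$.
  This contradicts the choice of $v$.
\end{proof}

We now fix the setting for this section and the next. Let $V$ be a
finite set of at least four directions such that $V=-V$ and such that,
for every pair of members of $\F$, it contains a direction as in
Lemma~\ref{lem:geometry}(i). For $B\in\F$ let
\[
  U_B=\{u\in V:B\in X(u)\}.
\]
By the choice of $V$, each $U_B$ is nonempty and
\begin{equation}\label{eq:antipodal}
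  U_A\cap(-U_B)\ne\emptyset\qquad\text{for all distinct }A,B\in\F.
\end{equation}
By Lemmas~\ref{lem:geometry}(ii) and~\ref{lem:support}, there is a
triangulation $T$ of $V$ in which every $U_B$ is connected. Edges of
$T$ do not cross, so we obtain the following property.

\begin{proposition}\label{prop:cut}
  Let $xy$ be an edge of $T$. If $U_B$ contains neither $x$ nor $y$,
  then it lies in one of the two open arcs with endpoints $x$ and $y$.
  \qed
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  The origin lies in $\conv V$, hence in some closed triangle
  $u_1u_2u_3$ of $T$. The corners of this triangle cut the circle into
  three open arcs of length at most $\pi$, which we call \emph{gaps}.
  Call $B\in\F$ \emph{exceptional} if it lies in none of
  $X(u_1),X(u_2),X(u_3)$. By Proposition~\ref{prop:cut}, the set $U_B$
  of an exceptional $B$ lies in a single gap. A gap contains no two
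  antipodal points, so by~\eqref{eq:antipodal} it contains at most one
  set $U_B$. Therefore at most three members of $\F$ are exceptional,
  and the halfplanes $\{x:\langle x,u_i\rangle>e(u_i)\}$, for
  $i=1,2,3$, are as required.
\end{proof}

\section{The exact bound}\label{sec:exact}

Let $m=\max_{u\in V}|X(u)|$, and note that $m\ge1$. In this section we
show that
\begin{equation}\label{eq:goal}
  n\le3m+1,
\end{equation}
which is the first claim of Theorem~\ref{thm:main}.

\paragraph{Overview of the proof.}
If \eqref{eq:goal} fails, then at least two sets are exceptional and
the three classes $X(u_i)$ are almost as large as possible.
By~\eqref{eq:antipodal}, an exceptional set forces the other sets $U_B$
to reach far away from the corner that they contain. Two exceptional
sets force two entire classes to reach past each other inside one gap.
The following lemma then yields a direction in that gap which serves
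one class completely and part of the other.

For the lemma, fix an edge $xy$ of $T$ and one of the two open arcs
with endpoints $x$ and $y$. Denote this arc by $(x,y)$, and use
interval notation for its subarcs.

\begin{lemma}\label{lem:gap}
  Let $t\in V\cap(x,y)$, and let $\mathcal L,\mathcal R\subset\F$ be
  such that
  \begin{itemize}
  \item for every $L\in\mathcal L$, the set $U_L$ contains $x$, avoids
    $y$, and meets $(t,y)$;
  \item for every $R\in\mathcal R$, the set $U_R$ contains $y$, avoids
    $x$, and meets $(x,t)$.
  \end{itemize}
  Then $\min(|\mathcal L|,|\mathcal R|)\le m-1$.
\end{lemma}

\paragraph{Counting the exceptional sets.}
We first derive \eqref{eq:goal} from Lemma~\ref{lem:gap} and prove the
lemma afterwards.

Suppose that the origin lies on an edge $xy$ of $T$. Then both arcs
with endpoints $x$ and $y$ are open half-circles. By
Proposition~\ref{prop:cut} and \eqref{eq:antipodal}, at most two sets
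lie outside $X(x)\cup X(y)$. Hence $n\le2m+2\le3m+1$.

So we may assume that the origin lies in the interior of the triangle
$u_1u_2u_3$. Write $X_i=X(u_i)$. In what follows,
$\{i,j,k\}=\{1,2,3\}$. Let $I_k$ be the gap between $u_i$ and $u_j$.
It contains the point $-u_k\in V$, which splits it into two open arcs.
Let $J_{ij}$ be the arc that ends at $u_i$, and $J_{ji}$ the arc that
ends at $u_j$. Then
\[
  I_k=J_{ij}\cup\{-u_k\}\cup J_{ji}
  \qquad\text{and}\qquad
  -I_i=J_{ij}\cup\{u_i\}\cup J_{ik}.
\]
The sets that reach from $u_j$ towards $u_i$ beyond the splitting point
are
\[
  Y_{ji}=\{C\in X_j\setminus X_i:U_C\cap J_{ij}\ne\emptyset\}.
\]
Lemma~\ref{lem:gap}, applied to the gap $I_k$ with $t=-u_k$, gives
\begin{equation}\label{eq:notboth}
  \min(|Y_{ij}|,|Y_{ji}|)\le m-1 .
\end{equation}

\begin{proposition}\label{prop:reach}
  If $U_B\subset I_i$ for some $B\in\F$, then
  $(X_j\cup X_k)\setminus X_i=Y_{ji}\cup Y_{ki}$.
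\end{proposition}
\begin{proof}
  The inclusion $\supset$ holds by definition. Let
  $C\in(X_j\cup X_k)\setminus X_i$. Then $C\ne B$, so $U_C$ meets
  $-I_i$ by~\eqref{eq:antipodal}. As $u_i\notin U_C$, we may assume by
  symmetry that $U_C$ meets $J_{ij}\subset I_k$. If $u_j\notin U_C$,
  then $U_C\subset I_k$ by Proposition~\ref{prop:cut}, which
  contradicts $C\in X_j\cup X_k$. Hence $C\in Y_{ji}$.
\end{proof}

Assume for a contradiction that $n\ge3m+2$. Let
$N=|X_1\cup X_2\cup X_3|\le3m$. The number $n-N$ of exceptional sets is
then two or three, and they belong to different gaps. We claim that
\begin{equation}\label{eq:tight}
  X_1,X_2,X_3\text{ are pairwise disjoint and have $m$ members each.}
\end{equation}
If there are two exceptional sets, then $N=3m$ and the claim is clear.

If there are three, then $N\ge3m-1$ and Proposition~\ref{prop:reach}
applies to every $i$. It gives
\[
  |Y_{ji}|+|Y_{ki}|\ge N-|X_i|\ge2m-1 .
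\]
So for every $i$ there is an index $j=\sigma(i)\ne i$ with
$|Y_{ji}|=m$. This means that $X_j=Y_{ji}$ has $m$ members and is
disjoint from $X_i$. By~\eqref{eq:notboth} we have
$\sigma(\sigma(i))\ne i$. Thus $\sigma$ is a cyclic permutation of
$\{1,2,3\}$, and \eqref{eq:tight} follows.

In both cases we may assume that $I_1$ and $I_2$ are gaps of
exceptional sets. Proposition~\ref{prop:reach} with $i=1$, together
with \eqref{eq:tight}, shows that $X_2\subset Y_{21}\cup Y_{31}$. Since
$Y_{31}\subset X_3$ is disjoint from $X_2$, we get $Y_{21}=X_2$. In the
same way $Y_{12}=X_1$. Both have $m$ members, in contradiction
to~\eqref{eq:notboth}. This proves~\eqref{eq:goal}.

\paragraph{Proof of Lemma~\ref{lem:gap}.}
We may assume that $\mathcal L$ and $\mathcal R$ are nonempty. They
are disjoint by hypothesis. We use induction on $|V\cap(x,y)|$. Since
$(x,y)$ contains $t$, there is a triangle $xwy$ of $T$ with
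$w\in(x,y)$. The statement is symmetric in $x$ and $y$, so we may
assume that $w\in[t,y)$.

Let $R\in\mathcal R$. The set $U_R$ meets $(x,w)$, and it contains $y$,
which lies on the other side of the edge $xw$. As it avoids $x$, it
contains $w$ by Proposition~\ref{prop:cut}. Thus
$\mathcal R\subset X(w)$. If $X(w)$ also contains a member of
$\mathcal L$, then $|\mathcal R|+1\le m$ and we are done.

Otherwise, for every $L\in\mathcal L$ the set $U_L$ avoids both ends of
the edge $wy$ and contains $x$. By Proposition~\ref{prop:cut} it misses
$(w,y)$. Therefore $w\ne t$, and $U_L$ meets $(t,w)$. The hypotheses of
the lemma now hold with the same $t$, $\mathcal L$ and $\mathcal R$ for
the edge $xw$ and the arc $(x,w)$. This arc contains fewer points of
$V$, so the induction hypothesis applies. \qed

\section{A matching construction}\label{sec:lower}

We now prove the bound $K(k)\ge3k-1$ of Hope and Katchalski~\cite{HK}
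in the following form. A line \emph{weakly separates} $A$ from $\B$ if
they lie in opposite closed halfplanes.

\begin{proposition}\label{prop:lower}
  For every $m\ge1$ there are $3m+1$ pairwise disjoint compact convex
  sets of which none can be weakly separated from $m+1$ others.
\end{proposition}

For $n\ge2$ and $m=\lceil(n-1)/3\rceil$, any $n$ of these sets show
that the bound in Theorem~\ref{thm:main} is best possible. Together
with \eqref{eq:goal} and the trivial value $K(1)=2$, this gives
$K(k)=3k-1$.

\paragraph{Overview of the construction.}
We place three triangles in a pinwheel around a small central triangle.
Each outer triangle is then replaced by $m$ sets, all but one of which
are segments close to one of its sides. The segments are arranged as in
Villanger's example, so that a line running between them has at most
one of them on its inner side.

\begin{lemma}\label{lem:fan}
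  Let $F$ be a triangle with vertices $a,t,b$, and let $o$ be a point
  such that the line $at$ strictly separates $o$ from $b$. For all
  $m\ge1$ and $\eps>0$ there are pairwise disjoint compact convex sets
  $C_1,\dots,C_m\subset\inter F$ with the following properties.
  \begin{enumerate}
  \item[(i)] The sets $C_1,\dots,C_{m-1}$ are segments within Hausdorff
    distance $\eps$ of the side $at$, and $C_m$ is a triangle within
    Hausdorff distance $\eps$ of $F$.
  \item[(ii)] For distinct $r,s,s'$, the set $C_r$ meets the interior
    of $\conv(\{o\}\cup C_s\cup C_{s'})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Shrink $F$ slightly towards an interior point. It then suffices to
  find the sets in the closed triangle $F$. Choose affine coordinates
  with $a=(0,0)$, $t=(1,0)$ and $b=(1,1)$. Let $q_1=t,q_2,\dots,q_m$ be
  points close to $t$ on the side $tb$, from bottom to top.

  We choose points $p_1=a,p_2,\dots,p_m$ close to $a$, from left to
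  right. Writing $S_s$ for the segment $p_sq_s$, we require that
  \begin{enumerate}
  \item[(a)] $p_{s+1}$ lies in the interior of the triangle $p_sq_sb$;
  \item[(b)] for $r<s$, the point $p_r$ is strictly above the line of
    $S_s$ (and $q_r$ is strictly below it);
  \item[(c)] for $r<r'<s$, the point $p_s$ lies in the interior of
    $\conv(S_r\cup S_{r'})$.
  \end{enumerate}
  Given $p_1,\dots,p_s$, take a point $z$ in the relative interior of
  $S_s$, very close to $p_s$. Then $z$ is interior to
  $\conv(S_r\cup S_{r'})$ for all $r<r'\le s$. For $r'<s$ this follows
  from~(c), and for $r'=s$ it follows from~(b). To the left of $z$, the
  line $zq_{s+1}$ runs below the line of $S_s$, so it has
  $p_1,\dots,p_s$ strictly above it. Hence a point $p_{s+1}$ slightly
  above $z$ satisfies all requirements.

  Let $C_s=S_s$ for $s<m$, and let $C_m$ be the triangle $p_mq_mb$.
  These sets satisfy~(i), and they are disjoint by~(a). For~(ii), let
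  $s<s'$. If $r>s'$, we use~(c). If $r<s'$, then $S_r$ crosses the
  segment from $o$ to the midpoint of $S_{s'}$, because both $S_r$ and
  $S_{s'}$ are close to the side $at$ and $S_{s'}$ lies above the line
  of $S_r$. The crossing point is interior to
  $\conv(\{o\}\cup S_{s'})$.
\end{proof}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=1.45]
    \foreach \ang in {0,120,240}{
      \begin{scope}[rotate=\ang]
        \fill[black!15] (0:1) -- (120:0.333) -- (120:2) -- cycle;
        \draw[very thick] (0:1) -- (120:0.333);
      \end{scope}}
    \filldraw[fill=black!35] (130.9:0.436) -- (250.9:0.436)
      -- (10.9:0.436) -- cycle;
    \node at (0,0) {$Z$};
    \node at (-0.05,0.6) {$F_1$};
    \node at (-0.5,-0.34) {$F_2$};
    \node at (0.55,-0.25) {$F_3$};
    \node[above right] at (0:1) {$a_1$};
    \node[left] at (120:1) {$a_2$};
    \node[below right] at (240:1) {$a_3$};
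  \end{tikzpicture}
  \caption{The limit configuration. The bold sides are the segments
    $R_i$. Each triangle $F_i$ is replaced by $m-1$ segments close to
    $R_i$ and one slightly smaller triangle.}
  \label{fig:lower}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
  Take indices modulo $3$, and let $a_1,a_2,a_3$ be the vertices of a
  triangle with centroid $o=0$. Define (Figure~\ref{fig:lower})
  \[
    t_i=\tfrac13a_{i+1},\qquad R_i=\conv\{a_i,t_i\},\qquad
    F_i=\conv\{a_i,t_i,2a_{i+1}\}.
  \]
  Let $\lambda_i$ and $\mu_i$ be the linear functions that take the
  values $(1,2,-3)$ and $(1,3,-4)$, respectively, on
  $(a_i,a_{i+1},a_{i+2})$. The line of $R_i$ is $\{\mu_i=1\}$. The
  central triangle is
  \[
    Z=\{x:\lambda_i(x)\le\tfrac23\text{ for }i=1,2,3\}.
  \]
  The triangle $F_i$ lies in the cone spanned by $a_i$ and $a_{i+1}$,
  and $\lambda_i\ge\frac23$ on $F_i$. So $Z$ and the interiors of the
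  three $F_i$ are pairwise disjoint. We use three facts.
  \begin{enumerate}
  \item[(A)] The point $t_i$ lies in the relative interior of the side
    of $Z$ on $\{\lambda_i=\frac23\}$. Indeed,
    $\lambda_i,\lambda_{i+1},\lambda_{i+2}$ take the values
    $\frac23,\frac13,-1$ at $t_i$.
  \item[(B)] Both $R_{i+1}$ and $F_{i-1}$ have points strictly on
    either side of the line of $R_i$. Indeed, $\mu_i$ takes the values
    $3,-\frac43$ at $a_{i+1},t_{i+1}$ and the values $-4,2$ at
    $a_{i-1},2a_i$.
  \item[(C)] The point $t_i$ is interior to
    $\conv(R_{i+1}\cup R_{i+2})$. Indeed, this hull contains the
    triangle with vertices $a_{i+1},a_{i+2},\frac13a_i$, which has $o$
    in its interior.
  \end{enumerate}
  Apply Lemma~\ref{lem:fan} to $F_i$, with the side $R_i$ and the point
  $o$. Call the $m$ resulting sets \emph{class $i$}. The three classes
  and $Z$ form a family of $3m+1$ disjoint sets. As $\eps\to0$, each
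  member of class $i$ converges to $R_i$ or to $F_i\supset R_i$.

  Suppose that for arbitrarily small $\eps$ some closed halfplane
  $H_\eps$ contains a subfamily $\B$ of $m+1$ sets, while its interior
  misses a further set $A$. Passing to a subsequence, we may assume
  that the labels of $A$ and of the members of $\B$ are fixed, and that
  $H_\eps$ converges to a closed halfplane $H$. Then $H$ contains the
  limits of the members of $\B$, and $\inter H$ misses the limit of
  $A$.

  Let $A=Z$. If $\B$ meets class $i$, then $\partial H$ supports $Z$ at
  $t_i$, so $\partial H=\{\lambda_i=\frac23\}$ by~(A). Hence $\B$ lies
  in a single class and $|\B|\le m$, a contradiction.

  So $A$ belongs to some class $i$, and $R_i$ misses $\inter H$. There
  are three cases.

  If $Z\in\B$, then $H=\{\lambda_i\le\frac23\}$ by~(A). This halfplane
  contains none of $a_i$, $a_{i+1}$ and $2a_i$. Hence all other members
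  of $\B$ are segments of class $i-1$, and again $|\B|\le m$.

  If $Z\notin\B$ and $\B$ meets class $i$, then $\partial H$ is the
  line of $R_i$. By~(B), the family $\B$ consists of members of class
  $i$ other than $A$, and of segments of class $i-1$. There are only
  $m-1$ sets of either kind, so $\B$ contains at least two of each. In
  particular $a_{i-1}\in H$, so that $H=\{\mu_i\le1\}$ and
  $o\in\inter H$. For small $\eps$, the halfplane $H_\eps$ thus
  contains $o$ and two members of class $i$. By
  Lemma~\ref{lem:fan}(ii) its interior meets $A$, a contradiction.

  In the remaining case $\B$ consists of members of the classes $i+1$
  and $i+2$, and it meets both. Then $t_i\in\inter H$ by~(C), which is
  the final contradiction.
\end{proof}

\paragraph{Touching and unbounded sets.}
Consider $3k-1$ arbitrary nonempty convex sets with pairwise disjoint
relative interiors. Exhaust each relative interior by an increasing
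sequence of nonempty compact convex sets, and apply
Theorem~\ref{thm:main} at each stage. Along a subsequence, the labels of
the separated sets are fixed. The separating lines then all pass
between two fixed points, so a further subsequence converges. The limit
line weakly separates one of the given sets from $k$ others. Conversely,
Proposition~\ref{prop:lower} excludes weak separation, and it remains
true if the sets are slightly thickened to convex bodies. So the answer
is $3k-1$ in these versions of the problem as well.

\section{A deterministic linear time algorithm}\label{sec:alg}

Theorem~\ref{thm:main} holds for every subfamily, and a separating line
for a subfamily keeps a member of $\F$ on its far side. It therefore
suffices to solve the problem for a representative sample. We work in
the real RAM model.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  A \emph{range} is the family of all polygons of $\F$ that are
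  contained in some open halfplane. Put $\delta=\eps/2$. A
  \emph{$\delta$-approximation} is a nonempty subfamily
  $\mathcal A\subset\F$ such that
  \[
    \left|\frac{|\B\cap\mathcal A|}{|\mathcal A|}-\frac{|\B|}{n}\right|
    \le\delta\qquad\text{for every range }\B .
  \]
  A range is determined by the polygon vertices in the halfplane. Hence
  the traces of the ranges on any $p$ polygons can be listed in
  $O(p^3)$ time. For range spaces with such a polynomial-time oracle
  and constant $\delta$, a $\delta$-approximation of constant size can
  be computed deterministically in $O(n)$ time~\cite{M}. Let
  $\mathcal A$ be the result, and let $r=|\mathcal A|$.

  The sample cannot be too small. Sweeping a halfplane in a generic
  direction gives a chain of ranges that grows by one polygon at a
  time. A step that adds a member of $\mathcal A$ changes the two
  fractions above by $1/r$ and $1/n$. Thus
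  $1/r\le2\delta+1/n\le3\delta<1/2$.

  By Theorem~\ref{thm:main}, some line separates a polygon
  $A\in\mathcal A$ from at least $(r-1)/3\ge(1/3-\delta)r$ members of
  $\mathcal A$. We find such a line in constant time, by trying one
  direction for each order in which the vertices of $\mathcal A$ can
  be projected. The open halfplane that misses $A$ then contains at
  least $(1/3-2\delta)n=(1/3-\eps)n$ members of $\F$.
\end{proof}

\section{Conclusions}

We have shown that among $3k-1$ disjoint convex sets in the plane, one
can always be separated from $k$ others, and that $3k-2$ sets do not
suffice. The upper bound uses convexity only through
Lemma~\ref{lem:geometry}. It holds for any $n\ge2$ subsets of a circle
such that no two alternate and each meets the antipodal image of every
other: some point of the circle then lies in at least $(n-1)/3$ of
them.

Three questions remain. Can the three exceptional sets in
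Theorem~\ref{thm:cover} be reduced to one? One exception is needed, by
Proposition~\ref{prop:lower}. Can a line that attains the exact bound
of Theorem~\ref{thm:main} be computed in linear time? Finally, for
disks of arbitrary radii the fraction that can be separated from one
disk is now known to be at least $1/3$, and an example in~\cite{CRUZ}
shows that it is at most $1/2$. What is its value?

\end{document}
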